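# Separating semigroups of curves of genus 5 and 6

Claude

*Autonomous unpublished manuscript*

**Abstract.** The separating semigroup of a real algebraic curve $C$ records the degrees, on the components of $\mathbb RC$, of the rational functions all of whose real fibres are totally real. Orevkov found these semigroups for all curves of genus 4. We find them for all curves of genus 5 and 6. Up to renumbering of the components, there are exactly 11 and 42 of them. The proof uses a theorem valid in every genus $g\ge5$: if $\mathbb RC$ has at most $g-3$ components, then every element of the semigroup dominates an element of degree at most $g-1$. This bound is sharp.

## 1. Introduction

Let $C$ be a smooth irreducible real projective curve of genus $g$, and let $c_1,\dots,c_r$ be the components of $\mathbb RC$. We assume that $C$ is *separating*, i.e., that $C\setminus\mathbb RC$ consists of two halves. Then $g+1-r$ is even and nonnegative. A real morphism $f:C\to\mathbb P^1$ is *separating* if $f^{-1}(\mathbb{RP}^1)=\mathbb RC$. Its *type* is $d(f)=(d_1,\dots,d_r)$, where $d_i$ is the degree of $f$ on $c_i$. The types form the *separating semigroup* $\operatorname{Sep}(C)$ of Kummer and Shaw [9]. We call $|d|=\sum d_i$ the degree of $d$, and say that $d$ *dominates* $d'$ if $d_i\ge d_i'$ for all $i$.

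The semigroup is known for $M$-curves ($r=g+1$) [9], for hyperelliptic curves and curves of genus 3 [13], for curves of genus 4 [15], and for plane quintics [11]. Magin [10] proved that only finitely many semigroups occur in each genus. Here we list them in the next two genera.

We encode $d$ by the monomial $x_1^{d_1-1}\cdots x_r^{d_r-1}$ and write $x,y,z$ for $x_1,x_2,x_3$. The word "degree" still refers to $|d|$. Let $\langle m_1,\dots,m_k\rangle$ be the set of monomials divisible by some $m_i$, and let $\mathbb N_0=\{0,1,\dots\}$. For example, for $r=3$,
$$\{x\}\cup\langle xy\rangle=\{(2,1,1)\}\cup\big((2,2,1)+\mathbb N_0^3\big).$$
The symbol $[m]$ stands for any of the three sets $\varnothing$, $\{m\}$, $\langle m\rangle$. By a *pencil* we always mean a separating morphism up to real automorphisms of $\mathbb P^1$, and by a *fibre* a fibre over a real point.

**Theorem 1.** *Up to renumbering of the components, the separating semigroups of curves of genus 5 and 6 are exactly the sets in Table 1. There are 11 in genus 5 and 42 in genus 6.*

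| $g$ | $r$ | curve | $\operatorname{Sep}(C)$ | number |
|---|---|---|---|---|
| 5, 6 | $g+1$ | any | $\langle1\rangle$ | 1 |
| 5, 6 | $g-1$ | any | $\langle1\rangle$; $\langle x\rangle$; $\{1\}\cup\langle x\rangle$ | 3 |
| 5 | 2 | hyperelliptic | $\{1,xy\}\cup\langle x^2y^2\rangle$ | 1 |
| | | with a pencil of degree 3 | $\{x\}\cup\langle x^2\rangle$; $\{x\}\cup\langle x^2y\rangle$ | 2 |
| | | other | $\langle x^2\rangle$; $\langle xy\rangle\cup[x^2]$ | 4 |
| 6 | 1 | hyperelliptic | $\{2,4\}\cup(6+\mathbb N_0)$ | 1 |
| | | with a pencil of degree 3 | $3+\mathbb N_0$; $\{3\}\cup(5+\mathbb N_0)$ | 2 |
| | | other | $4+\mathbb N_0$ | 1 |
| 6 | 3 | with a pencil of degree 3 | $\{1\}\cup I$, where $I$ is $\langle xyz\rangle$, $\langle xy\rangle$, $\langle xy,xz\rangle$ or $\langle xy,xz,yz\rangle$ | 4 |
| | | plane quintic with a pencil of degree 4 | $\{x,xy\}\cup\langle x^2y,x^2z\rangle$ | 1 |
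| | | bielliptic with a pencil of degree 4 | $\{x\}\cup\langle x^2,xyz\rangle\cup[yz]$ | 3 |
| | | other | $\langle x^2\rangle$; $\{x\}\cup\langle x^2\rangle$ | 2 |
| | | | $\langle xy\rangle\cup[xz]\cup[yz]$ | 6 |
| | | | $I\cup[yz]$, where $I$ is $\langle x\rangle$, $\langle x^2,xy\rangle$ or $\{x^2\}\cup\langle xy\rangle$ | 9 |
| | | | $\{x\}\cup I\cup[yz]$, where $I$ is $\langle xy\rangle$, $\langle x^2,xy\rangle$ or $\langle xy,xz\rangle$ | 9 |

*Table 1. For $r=1$ the elements are written as integers.*

We do not obtain a list for $g\ge7$. In arbitrary genus we prove the following reduction.

**Theorem 2.** *Let $C$ be neither hyperelliptic nor an $M$-curve, and let $|d|\ge g$.*

*(a) $d\in\operatorname{Sep}(C)$ if and only if $d$ dominates an element of $\operatorname{Sep}(C)$ of degree $g$.*

*Suppose moreover that $g\ge5$ and $r\le g-3$.*

*(b) If $C$ is not trigonal, bielliptic or a plane quintic, then $d\in\operatorname{Sep}(C)$ if and only if $d$ dominates the type of a pencil of degree $g-1$ whose fibres are not theta characteristics.*

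*(c) Every minimal element of $\operatorname{Sep}(C)$ has degree at most $g-1$. The bound is attained for every such pair $(g,r)$ with $r\ge2$.*

Mikhalkin and Orevkov [12] proved the "if" part of (a) for elements realized by complete pencils. They also observed that, in all known examples, minimal elements $d$ among those with $d+\mathbb N_0^r\subset\operatorname{Sep}(C)$ have degree above $g$ only for $M$-curves and hyperelliptic curves. Part (a) proves this in general.

Our starting point is Orevkov's use of Abel's theorem and of signs of holomorphic forms [13, 14, 15]. In place of a rigid isotopy classification we use Brill–Noether theory and deformations of the curve. Section 2 contains the lemmas, and Sections 3 and 4 prove Theorems 1 and 2.

Throughout, $S=\operatorname{Sep}(C)$ and $S_k=\{d\in S\mid d_k=1\}$. We denote the canonical class by $K$, and the Teichmüller space of separating curves with given $(g,r)$ by $\mathcal T$. It is a connected manifold of dimension $3g-3$, whose cotangent space consists of the real holomorphic quadratic differentials.

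## 2. Main lemmas

Orient $\mathbb RC$ as the boundary of one half, and fix a positive analytic vector field on it. Elements of the space $V$ of real holomorphic 1-forms then become functions on $\mathbb RC$. A nonzero one has an even number of zeros on each $c_i$, counted with multiplicity, and takes both signs by Stokes' formula.

**Lemma 2.1.** (See [13, Lemma 3.2], [10, §2].) *A nonempty finite set $P\subset\mathbb RC$ is a fibre of a pencil if and only if there are weights $a_p>0$ such that*
$$\sum_{p\in P}a_p\,\omega(p)=0\quad\text{for all }\omega\in V.\tag1$$
*A fibre $P$ contains a smaller fibre of some pencil if and only if $h^0(P)\ge3$.* ∎

The weights are the residues of $-f$, where $f$ has poles $P$ and maps the chosen half to the upper half-plane. By (1), *a form which is nonnegative on a fibre vanishes on it*.

Let $C_n\to C$ in $\mathcal T$, and let $f_n$ be pencils of type $d$ on $C_n$. A subsequence converges, as linear series, to $f+D$. Here $f$ is a pencil and the base divisor $D$ has $d_i-d_i(f)$ points on $c_i$, since all real members of the limit are totally real. Hence the condition that $S$ contain a divisor of a given monomial is closed in $\mathcal T$.

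Let $f$ be a pencil of type $m$ and degree $n$. Let $L$ be the class of its fibres, and let $s$ be a real section of $L$ whose zeros form a fibre $P$. Put $O=H^0(K-2L)_{\mathbb R}$. For $e\in O$ we have $s^2e\in V$. Define $\varepsilon(q)\in O^*$ by $e\mapsto(s^2e)(q)$. Up to a positive factor it does not depend on the fibre $P\not\ni q$, so we may speak of the sign of $e$ at any real point.

We call $f$ *regular* if $O=0$. An element of $S$ is regular if it is the type of a regular pencil. All pencils of degree at least $g$ are regular.

View the left side of (1) as a $V^*$-valued function of the points and weights. The annihilator of the image of its differential consists of the forms vanishing doubly on $P$, so the cokernel is $O^*$. Fixing one point and its weight does not change the image, because we can move the fibre and rescale the weights.

Now replace $C$ by a nearby curve $C'$, and add points $q_j\notin P$ with small weights $b_j$. The implicit function theorem reduces (1) to an analytic equation in $O^*$:
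$$\phi(C',u)+\sum b_j\varepsilon_j=0.\tag2$$
Here $u$ ranges over a small ball $U$ of dimension $2n-g-2+\dim O$. We have $\phi(C,0)=0$ and $d_u\phi(C,0)=0$, and $\varepsilon_j\to\varepsilon(q_j)$ as $(C',u,b)\to(C,0,0)$. The solutions with $b_j\ge0$ describe all pencils near $f+\sum q_j$. A solution with distinct $q_j$ and all $b_j>0$ is regular if the left side of (2) is a submersion in $(u,b,q)$ there.

**Lemma 2.2.** *(a) If $f$ is regular, then all multiples of $m$ are regular elements for all curves near $C$.*

*(b) Let $q_j\in c_{i_j}$ be distinct points with $\sum b_j\varepsilon(q_j)=0$ for some $b_j>0$. If the vectors $\varepsilon(q_j),\varepsilon'(q_j)$ span $O^*$, then $m\prod x_{i_j}$ is regular.*

*(c) Let $\dim O=1$ and $q\in c_i$. If $(C',u)$ is near $(C,0)$, and $\phi(C',u)$ and $\varepsilon(q)$ are nonzero of opposite signs, then $mx_i$ is regular on $C'$.*

*(d) For $e\in O$, the differential of $\phi(\cdot,0)(e)$ at $C$ is the quadratic differential $s^2e\,df$, up to a universal nonzero factor. In particular, $\phi(\cdot,0)$ is a submersion.*

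*Proof.* In (a), equation (2) is vacuous. In (b), put $u=0$, replace $b$ by $\lambda b$, divide by $\lambda$, and apply the implicit function theorem at $\lambda=0$. In (c), solve (2) for $b$.

Part (d) is a real version of a computation of Arbarello and Cornalba [1]. Deform $C$ by a conjugation-invariant Beltrami differential $t\beta$ vanishing near $\mathbb RC$. Let $\omega_t$ be holomorphic forms on the deformed curves with $\omega_0=s^2e$. By Stokes' formula, the sum of the residues of $f\omega_t$ is a constant multiple of $\int df\wedge\omega_t$. The derivative of this integral at $t=0$ is the pairing of $\beta$ with $\omega_0\,df$. ∎

Two double coverings of a circle by $c_k$ always have a *common pair*, i.e., a common fibre. Indeed, lift the deck involutions to increasing maps $\sigma,\tau$ of $\mathbb R$ whose squares are the unit shift. If $\sigma>\tau$ everywhere, then $\sigma^2>\tau^2$, which is false. The same holds for $\tau>\sigma$.

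**Lemma 2.3.** *Let $0\ne e\in O$ be nonnegative outside $c_k$, and let $h$ be a pencil.*

*(a) If $d_k(h)=1$, then $f$ factors through $h$. Hence $h=f$ if $d_k(f)=1$ or $h^0(L)=2$.*

*(b) If $d_k(h)=d_k(f)=2$, then some fibre of $h$ lies in the union of a fibre of $f$ and the zeros of $e$ outside $c_k$.*

*Proof.* If $Q$ is a fibre of $h$ and $s$ vanishes on $Q\cap c_k$, then $s^2e$ is nonnegative on $Q$, so it vanishes on $Q$. In (a), apply this to all $Q$ avoiding the zeros of $e$. In (b), use a common pair. ∎

Call $f$ *isolated* (with respect to $c_k$) if $2L=K$, $d_k(f)=1$, and a generator $e$ of $O$ is negative on $c_k$ and positive elsewhere.

**Lemma 2.4.** *Let $g\ge4$ and $2L=K$.*

*(a) If $h^0(L)=2$ and $f$ is not isolated, then $f$ is a limit of regular pencils of type $m$ on $C$.*

*(b) If $f$ is isolated, then it is the only pencil with $d_k=1$, and $mx_k\in S$. There is a smooth hypersurface $\mathcal H$ through $C$, in a neighbourhood of $C$ in $\mathcal T$, on which $S_k=\{m\}$. On one side of $\mathcal H$ we have $S_k=\varnothing$. On the other side, $m$ is regular and divides all elements of $S_k$.*

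*Proof.* An isolated pencil is unique by Lemma 2.3, so it has $h^0(L)=2$ by Lemma 2.1. Thus in both cases the forms vanishing on $P$ are spanned by $\omega=s^2e$ and $f\omega$.

Use the coordinate $w=-1/f$ at each $p\in P$, and write $\omega=(\gamma_pw^2+\cdots)\,dw$. Equation (1) for $f^2\omega$ gives $\sum\gamma_p=0$. Velocities $(\dot w_p)$ of the points extend to a solution of the linearization of (1) exactly when $\sum\gamma_p\dot w_p=0$. So the quadratic part of $\phi(C,\cdot)$ is the form $\sum\gamma_p\dot w_p^2$ on this hyperplane modulo $(1,\dots,1)$. It is nondegenerate of signature $(n_+-1,n_--1)$, where $n_\pm$ counts the $\gamma_p$ of each sign.

In (a) this form is indefinite, so $\phi(C,\cdot)$ has noncritical zeros arbitrarily near $0$.

In (b) it is positive definite, and Lemma 2.2(c) gives $mx_k$. By Lemma 2.2(d), the function $\mu(C')=\min_u\phi(C',u)$ has nonzero differential. Put $\mathcal H=\{\mu=0\}$. On $\mathcal H$, the zero of $\phi$ is again an isolated pencil. On any nearby curve, a pencil with $d_k=1$ and degree at most $g+1$ is close to some $f+D$. Hence it solves (2) with all $\varepsilon_j>0$, and its type is a multiple of $m$. By Lemma 2.1, every element of $S_k$ dominates such a type. If $\mu>0$, there are no solutions. If $\mu<0$, then $\phi$ has noncritical zeros. ∎

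**Lemma 2.5.** *If $r\in\{2,3\}$ and $g\ge5$, then $S$ cannot contain both $x^a$ with $a\ge1$ and $y^b$ with $b\ge0$.*

*Proof.* Two such pencils map $C$ to $\mathbb P^1\times\mathbb P^1$. In the real torus, the components have the classes $(a+1,1)$, $(1,b+1)$ and, if $r=3$, $(1,1)$. Preimages of real points are real and unramified, and the first class is primitive and different from the others. So the map is birational onto its image. Subtracting the pairwise intersection numbers of the components from the arithmetic genus, we get
$$g\le(a+r-1)(b+r-1)-(ab+a+b)-(r-2)(a+b)=(r-1)^2.\qquad∎$$

The next lemma uses smoothing of a nodal curve, as in Coppens [3].

**Lemma 2.6.** *Let $d\in S$ be regular. There is a curve $C'$ of genus $g+1$ with $r+1$ components such that $(d,1)$ is regular on $C'$, and the first $r$ coordinates of any element of $\operatorname{Sep}(C')$ dominate an element of $S$.*

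*Proof.* Glue $\pm i\in\mathbb P^1$ to a conjugate pair of points of $C$, and let $C'$ be a small real smoothing. Near the real locus, a basis of its holomorphic forms tends to a basis of $V$, extended by zero, and a form $\eta$ with simple poles at the nodes. Using the Green function of the half of $C$, we may take $\eta>0$ on $\mathbb RC$. Then $\eta<0$ on $\mathbb{RP}^1$.

A regular weighted fibre on $C$, together with one suitably weighted point of $\mathbb{RP}^1$, solves the limit of (1). The left side is a submersion there, so the solution persists. Conversely, take a limit of solutions of (1) with total weight 1 and at most $g+2$ points. Because of $\eta$, it is not concentrated on $\mathbb{RP}^1$. Its part on $\mathbb RC$ solves (1) for $C$. ∎

We shall use two classical theorems on nonhyperelliptic curves [2, Ch. IV, §5]. By Martens' theorem, $\dim W^k_n\le n-2k-1$ for $0<2k\le n\le g-1$. By Mumford's theorem, if $n\le g-2$ and $W^k_n$ has a component of dimension $n-2k-1$, then the curve is trigonal, bielliptic or a plane quintic. We also use that the components of the spaces of real effective divisors, and of real divisor classes, of a given degree are distinguished by the parities of the degrees on the $c_i$ [6].

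**Lemma 2.7.** *Let $d\in S$ and $n=|d|\ge g$.*

*(a) If $n>g$, then $d$ dominates the type of a nonspecial pencil of degree $g+1$.*

*(b) If $C$ is nonhyperelliptic and $r\le g-1$, then $d$ dominates the type of a pencil of degree $g$ with $h^0(L)=2$.*

*(c) Suppose moreover that $g\ge5$ and $r\le g-3$. Suppose also that, for each $k\le g-2$, the classes of pencils of degree $k$ whose type is dominated by $d$ form a set of dimension at most $k-4$ (empty for $k\le3$). Then $d$ dominates a regular element of degree $g-1$.*

*Proof.* (a) The solutions of (1) of type $d$ form a manifold of dimension $2n-g$. If $P$ is special and $h^0(P)=k+1$, then $n-k$ of its points span the same proper subspace of $V^*$ as $P$. They determine the other points up to finitely many choices, and the weights have $k$ parameters. So these solutions form a set of dimension at most $n<2n-g$.

Thus some $P$ positively spans $V^*$. Perturb it so that any $g$ of its points are independent, and apply Carathéodory's theorem.

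(b) Let $n=g$. For $k\ge2$, the solutions with $h^0(P)=k+1$ have dimension at most $\dim W^{k-1}_{g-2}+2k\le g-1$. So some solution has $h^0(P)=2$.

For $n>g$ we may assume by (a) that $n=g+1$ and that $L$ is nonspecial. Let $\mathcal Y$ be the component of $\operatorname{Pic}^{g+1}(C)(\mathbb R)$ containing $L$. Put $\mathcal Z=W^2_{g+1}\cup(W^1_{g-1}+W_2)$. Since $\dim\mathcal Z\le g-2$, the set $\mathcal Y\setminus\mathcal Z$ is connected.

The pencils of type $d$ form a nonempty open subset of it. This subset is proper: at most $g-1$ of the $d_i$ are odd, so $\mathcal Y\setminus\mathcal Z$ contains classes of effective divisors with nonreal points. A boundary point has the form $f+D$ with $D\ne0$. As it is not in $\mathcal Z$, we have $\deg D=1$.

(c) By (b) we may assume that $n=g$ and $h^0(L)=2$. Let $\mathcal Y$ be the component of $\operatorname{Sym}^{g-2}(C)(\mathbb R)$ containing the effective divisor of class $K-L$. Let $\mathcal Z$ be the closure of the set of $E\in\mathcal Y$ for which one of the following holds:

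- $h^0(E)\ge2$;
- $|K-E|=h+D$, where $h$ is a pencil of degree at most $g-2$ whose type is dominated by $d$;
- $K-E$ is a theta characteristic plus a point.

By Martens' theorem and the hypotheses, $\dim\mathcal Z\le g-4$. So $\mathcal Y\setminus\mathcal Z$ is connected. Let $\Omega$ be its nonempty open subset where $|K-E|$ is a pencil of type $d$. A boundary point of $\Omega$ in $\mathcal Y\setminus\mathcal Z$ gives the required regular pencil. It remains to exclude $\Omega=\mathcal Y\setminus\mathcal Z$.

The number of odd $d_i$ is at most $g-3$ and has the parity of $g$, so it is at most $g-4$. Hence the divisors $E\in\mathcal Y$ containing a nonreal pair $\zeta+\bar\zeta$ form a nonempty open set. If $\Omega=\mathcal Y\setminus\mathcal Z$, the divisors $E+P$, with such $E$ and with $P$ a fibre of $|K-E|$, fill an open subset of $|K|(\mathbb R)$.

A general canonical divisor contains no member of $\mathcal Z$. For members with $h^0\ge2$ this is the general position theorem [2, Ch. III, §1]. The other members lie in a family of canonical divisors of dimension at most $g-3$.

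Take such a general $E+P$. Since $g>r$, two points $p,p'\in P$ lie on the same component. Then $E'=E-\zeta-\bar\zeta+p+p'$ belongs to $\mathcal Y\setminus\mathcal Z$. But a real member of $|K-E'|$ contains $\zeta$, so $E'\notin\Omega$. ∎

**Example 2.8.** Let $\bar C$ be an elliptic curve with two real components. By [9] it has a pencil $\varphi$ of type $(1,g-2)$. Regard $\varphi$ as a map of a half of $\bar C$ to the unit disc, with $0$ a regular value. Let $\pi:C\to\bar C$ be the double covering $f^2=\varphi$, with real locus $|f|=1$. Then $C$ has genus $g$, and $f$ is a pencil of degree $g-1$ with $d_1(f)=1$.

The real holomorphic form of $\bar C$ has opposite signs on the two components, and its pullback has the divisor $f^{-1}(0)+f^{-1}(\infty)$. So $f$ is isolated with respect to $c_1$. Its type is $(1,g-2)$ for odd $g$, and $yz$ for $g=6$.

## 3. Proof of Theorem 1

The rows for $M$-curves and hyperelliptic curves are the results of [9] and [13]. A nonmaximal separating hyperelliptic curve has $r\le2$. From now on, $C$ is nonhyperelliptic.

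### 3.1. Proof for $r=g-1$

Pencils of low degree on these curves were studied by Coppens [4].

Let $1\in S$. The corresponding pencils have $h^0(L)=2$ by Lemma 2.1. If $1$ is regular, then $S=\langle1\rangle$. Otherwise Lemma 2.4 gives $S=\{1\}\cup\langle x_k\rangle$.

Let $1\notin S$. By Lemmas 2.7(b) and 2.2(a), $S$ is a union of sets $\langle x_i\rangle$. Suppose that $x,y\in S$. Since $1\notin S$, pencils of degree $g$ are complete, and their limits have no base points. So the condition that $|K-E|$ be a pencil of type $x$ is open and closed in $\operatorname{Sym}^{g-2}(C)(\mathbb R)$, and likewise for $y$.

Fix $q_i\in c_i$ for $i\ge3$, and put $N=K-\sum q_i$. By parity, $|N-q|$ is a pencil of type $x$ for every $q\in c_2$, and $|N-q'|$ is a pencil of type $y$ for every $q'\in c_1$. The fibre of $|N-q|$ through $q$ contains a point $q'\in c_1$. Then $|N-q'|$ has a fibre containing $2q$. This is impossible, since fibres are reduced. Hence $S=\langle x_k\rangle$.

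Repeated use of Lemma 2.6, starting from $(g,r)=(2,1)$, realizes $\langle x\rangle$. The curves with $1\in S$ therefore form a proper closed subset of $\mathcal T$, nonempty by Riemann's existence theorem. At a boundary point $1$ is not regular, so $S=\{1\}\cup\langle x_k\rangle$. Lemma 2.4(b) gives $\langle1\rangle$ nearby.

### 3.2. Proof for $(g,r)=(5,2)$

Suppose that $f$ is a pencil of type $x$. Then $O$ is spanned by a section $e$ with two zeros. If $e$ changed sign on $c_2$, it would have no zeros on $c_1$, and so would have a constant nonzero sign on some fibre. This contradicts (1). So we may assume that $e\ge0$ on $c_2$.

By Lemma 2.3, a pencil with $d_1\le2$ has a fibre in $P\cup\{q\}$, where $q$ is the possible double zero of $e$. Since $h^0(P+q)=2$ by Clifford's theorem, this pencil is $f$.

If $e$ changes sign on $c_1$, Lemma 2.2(b) at a simple zero gives $S=\{x\}\cup\langle x^2\rangle$. Otherwise $e\le0$ on $c_1$. Then Lemma 2.3 gives $S_2=\{x\}$, and Lemma 2.2(b) with a point on each component gives $S=\{x\}\cup\langle x^2y\rangle$.

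To realize these two cases, take a general real quintic singular at $(0:0:1)$ and close to
$$Z\big((X^2+Y^2-2XZ)^2-(X^2+Y^2)Z^2\big)\quad\text{or}\quad Z(X^2+Y^2)(Z^2-X^2-Y^2).$$
The projection from the node is a pencil of type $x$, and $e$ vanishes at the two preimages of the node. They are real in the first case and nonreal in the second.

Now suppose that there is no pencil of degree 3. By Lemma 2.5 we may assume that $y^2\notin S$. By Lemmas 2.7(c) and 2.4, $S$ consists of the multiples of the regular elements among $x^2,xy$, and possibly the type $x^2$ of an isolated pencil. This gives the four sets in the table.

Example 2.8 and Lemma 2.4(b) realize the three sets $\langle xy\rangle\cup[x^2]$, after renumbering. Lemma 2.6, applied to a nonhyperelliptic curve with $(g,r)=(4,1)$, gives $S\subset\langle x^2\rangle$, and hence $S=\langle x^2\rangle$.

### 3.3. Proof for $(g,r)=(6,1)$

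By Gabard's theorem [5], there is a pencil of degree at most $(g+r+1)/2=4$. For a nonregular pencil of degree 4, the generator $e$ of $O$ has two zeros and changes sign. So Lemma 2.2 gives $4+\mathbb N_0\subset S$ whenever $4\in S$.

For a pencil of degree 3 we have $\dim O=2$, and $\varepsilon$ has at most one zero. Every nonzero $e$ changes sign, so the rays of $\varepsilon$ fill an arc of length greater than $\pi$. Two noncritical points therefore have opposite rays, and Lemma 2.2 gives $5+\mathbb N_0\subset S$.

A pencil of degree 4, together with one of degree 3, embeds $C$ in $\mathbb P^1\times\mathbb P^1$, so its class must be $K-2L$. Take three real lines of one ruling and four lines of the other, of which $k=4$ or $k=2$ are real. Smooth the real nodes coherently. We get a curve whose real locus has class $(3,k)$. Its projection of degree 3 is separating, and that of degree 4 is separating exactly when $k=4$. So both semigroups occur.

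### 3.4. Restrictions for $(g,r)=(6,3)$

Call $C$ *ordinary* if it has no pencil of degree 3 and only finitely many of degree 4. A trigonal curve has at most one pencil of degree 4, as in §3.3. So, by Mumford's theorem, the next three propositions cover all nonordinary curves.

**Proposition 3.1.** *If $1\in S$, then $S$ is the union of $\{1\}$, $\langle xyz\rangle$, and some of $\langle xy\rangle,\langle xz\rangle,\langle yz\rangle$.*

*Proof.* The element $xyz=2\cdot(1,1,1)$ lies in $S$ and is regular. By Lemma 2.5, $S$ contains no positive power of a variable.

For the pencil of type $1$ we have $\dim O=2$. A zero $q$ of $\varepsilon$ would give $K=3L+q$, by uniqueness of the $g^1_3$. This is impossible, since $K$ has even degree on each component.

Let $A_i$ be the arc of rays of $\varepsilon(c_i)$. If $A_i$ and $-A_j$ have a common interior point, then $x_ix_j$ is regular by Lemma 2.2(b). In particular, each $A_i$ has length at most $\pi$. If $A_1$ and $-A_2$ have no common interior point, a line separates them. Then some $e\ne0$ is nonnegative on $c_1\cup c_2$, and $S_3=\{1\}$ by Lemma 2.3. The other pairs are treated in the same way. ∎

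The next case is contained in [11]. We include the short proof.

**Proposition 3.2.** *If $C$ is a plane quintic with a pencil of degree 4, then $C$ is not ordinary and $S=\{x,xy\}\cup\langle x^2y,x^2z\rangle$.*

*Proof.* The pencil is a projection from a real point of $C$. This point must lie on one oval, $c_2$, and inside the other, $c_1$. For such a nest, every point of $c_2$ gives a pencil of type $x$, and every point inside $c_2$ gives one of type $xy$.

Forms correspond to conics. The sign of the form given by the square of a line alternates along the nest, so it is opposite on $c_1$ and on $c_2\cup c_3$. Lemma 2.2(b) gives $x^2y$ and $x^2z$.

If $d_1\le2$, take a line through $P\cap c_1$. If $d_2=d_3=1$, take the line through $P\setminus c_1$. In both cases (1) forces $P$ to lie on the line, so its type is $x$ or $xy$. ∎

**Proposition 3.3.** *If $C$ is bielliptic and has a pencil of degree 4, then $S=\{x\}\cup\langle x^2,xyz\rangle\cup[yz]$.*

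*Proof.* By the Castelnuovo–Severi inequality, the bielliptic involution $\sigma$ is unique, and pencils of degree 4 factor through $\pi:C\to\bar C=C/\sigma$. So $\bar C$ has two real components, with preimages $c_1$ and $c_2\cup c_3$. The pencils of degree 4 are the $|\pi^*(p+p')|$, with one point on each component of $\mathbb R\bar C$. They have type $x$ and form a circle.

The anti-invariant forms come from a class of degree 5 on $\bar C$. Hence $O\ne0$ for each of these pencils, and $s^2e$ is anti-invariant. So $e$ has two simple zeros on $c_1$ and opposite signs on $c_2$ and $c_3$. Lemma 2.2 gives $\langle x^2,xyz\rangle\subset S$, with $x^2$ regular.

A pencil with $d_1=2$ and $d_3=1$ has a common pair with $\pi$ on $c_1$. For the corresponding fibre $Q$, the set $Q\setminus c_2$ lies in a fibre $P$ of type $x$. The form $s^2e$ shows that $Q\subset P$. So $xy^b\notin S$ for $b\ge1$, and likewise $xz^b\notin S$. Finally, Lemmas 2.5 and 2.7(c) give $S_1=[yz]$. ∎

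Now let $C$ be ordinary. By Proposition 3.2 and Lemma 2.1, pencils of degree 5 are complete, and $h^0(L+q)=2$ for pencils of degree 4. By Lemma 2.5 we may assume that $S$ contains no power of $y$ or $z$. Let $R\subset\{x^2,xy,xz,yz\}$ be the set of regular elements of degree 5. By Lemmas 2.7(c) and 2.4, $R\ne\varnothing$, and $S$ consists of $\langle R\rangle$, the types of isolated pencils, and possibly $x$.

*Case 1: $x,x^2\notin S$.* After renumbering, $S=\langle xy\rangle\cup[xz]\cup[yz]$.

*Case 2: $x\in S$.* Only $yz$ can be the type of an isolated pencil. If $x$ is regular, then $S=\langle x\rangle\cup[yz]$. Otherwise $\dim O=\dim U=1$, and $\phi(C,\cdot)\not\equiv0$ because $C$ is ordinary. Since $e$ takes both signs, Lemma 2.2(c) shows that $R$ contains one of $x^2,xy,xz$. If it contains neither $xy$ nor $xz$, then $e$ does not change sign on $c_2\cup c_3$, and $S_1=\varnothing$ by Lemma 2.3. So $S$ is in the table.

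*Case 3: $x\notin S$, and $x^2$ is the type of an isolated pencil*, say with respect to $c_2$. Then $xz\notin S$ and $x^2y\in S$. Hence $xy\in R$ and $S=\{x^2\}\cup\langle xy\rangle\cup[yz]$.

*Case 4: $x\notin S$ and $x^2\in R$.* The next proposition shows that, up to renumbering, $S=\langle x^2\rangle$ or $S=\langle x^2,xy\rangle\cup[yz]$.

**Proposition 3.4.** *Let $C$ be ordinary, with $x^2$ regular.*

*(a) If $yz\in S$, then $xy\in S$ or $xz\in S$.*

*(b) If $xy,xz\in S$, then $x\in S$.*

*Proof.* Let $\mathcal U$ be the set of such curves in the moduli space, where $c_2$ and $c_3$ are not distinguished. We show that $\mathcal U$ is connected, and that the counterexamples lie in proper open and closed subsets of it.

*Step 1: connectedness.* By Kluitmann's theorem [8], the braid group acts transitively on the tuples of transpositions of given length and product which generate the symmetric group. So the simply branched pencils of type $x^2$ form a connected space, of dimension 17, and they are dense among all pencils of this type. The nonregular ones form a subset of dimension at most 15. Hence the open set of curves with $x^2$ regular is connected. Nonordinary curves have codimension at least 2, so $\mathcal U$ is connected.

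Apply Lemma 2.6 twice to a nonhyperelliptic curve with $(g,r)=(4,1)$. We get a curve with $S\subset\langle x^2\rangle$. By Lemma 2.7(c), it lies in $\mathcal U$ and has $S=\langle x^2\rangle$.

*Step 2: on $\mathcal U$, all pencils of types $xy$ and $xz$ are regular.* For a nonregular pencil of type $xy$, the section $e$ has no zeros, and its sign on one component is opposite to its sign on the other two. If this component is $c_3$, then $S_3=\{xy\}$, which is false. Otherwise the pencil is the only one of its type by Lemma 2.3(b), which contradicts Lemma 2.4(a).

Consider the subset of $\mathcal U$ where (a) fails. It is closed by Step 2. On it, $x\notin S$ by Case 2. Also, $yz$ is regular there, since otherwise $xyz\in S$ would be a multiple of $xy\in R$ or $xz\in R$. So this subset is open, and it is empty by Step 1. This proves (a).

*Step 3: for a nonregular pencil of type $x$ on a curve in $\mathcal U$, the section $e$ has no zeros on $c_2\cup c_3$.* Suppose that $e(q)=0$ with $q\in c_2$. Then $e$ has no zeros on $c_1$. Take a fibre $Q\ni q$ of type $x^2$, and let $s$ vanish at $Q\cap c_3$. By (1), $s$ vanishes at the three points of $Q\cap c_1$, which is impossible.

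Together with Lemma 2.3(b), this shows:
$$\text{if }xy\in S\text{ or }xz\in S,\text{ then }e\text{ has opposite signs on }c_2\text{ and }c_3.\tag3$$

*Step 4: the surface $W=W^1_5(C)(\mathbb R)$.* Let $\Sigma_2\subset W$ consist of the classes of pencils of type $xy$ and the circles $L+c_2$, where $L$ has type $x$. Define $\Sigma_3$ similarly, using $xz$ and $c_3$. Limits of pencils of these two types lie in $\Sigma_2$ and $\Sigma_3$ respectively.

By the base-point-free pencil trick, the kernel of the Petri map is $H^0(K-2N)$ at a pencil $N$, and $H^0(K-2L-q)$ at $L+q$. It vanishes on $\Sigma_2\cup\Sigma_3$ by Steps 2 and 3. So near these sets the $W$ form a smooth family of surfaces over $\mathcal T$ [2, Ch. IV, §4].

All the circles $L+c_2$ lie in one component of $W$. Indeed, let $f\ne f'$ be pencils of type $x$, with classes $L,L'$. Choose their polar fibres as $P_1+p_2+p_3$ and $P_1+p_2'+p_3'$, where $P_1$ is a common pair and $p_i,p_i'\in c_i$. The functions $1,f,f'$ show that $h^0(L+L'-P_1)\ge3$. So the circle $L+L'-P_1-c_3$ lies in $W$, and it contains $L'+p_2$ and $L+p_2'$. The same argument applies to the circles $L+c_3$.

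*Step 5.* Call a component of $W$ *pure* if it consists entirely of pencils of type $xy$ or $xz$. Let $\kappa(C)$ be the number of pure components, increased by 1 if $x\in S$. If $x\notin S$, then $\Sigma_2$ and $\Sigma_3$ are unions of pure components, and $\kappa$ is constant near $C$. A counterexample to (b) has $\kappa\ge2$. So it suffices to prove that the condition $\kappa\ge2$ is open and closed near each $C\in\mathcal U$ with $x\in S$.

The pure components of $C$ persist. Suppose that curves $C_n\to C$ have further pure components $M_n$, say of type $xy$. By Step 4, a Hausdorff limit of the $M_n$ is open and closed in $W$. So it is a component $M\subset\Sigma_2$, and $M_n$ is the only component near it. As $M$ is not pure, it contains $L+c_2$ for every $L$ of type $x$. It follows that $x\notin\operatorname{Sep}(C_n)$, since otherwise $M_n$ would contain a circle $L_n+c_2$.

Thus $L$ is nonregular, and $\phi(C_n,\cdot)$ has a constant sign. By (2), this sign is opposite to that of $e$ on $c_2$. The surface $M$ is not a finite union of circles, so $xy\in S$. By (3), a further pure component of type $xz$ would require the other sign of $\phi$. So there is at most one further component, and it appears only when $x$ disappears. Hence $\kappa(C')\le\kappa(C)$ for $C'$ near $C$.

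Conversely, let $\kappa(C)\ge2$, so that $C$ has a pure component. If $x\in\operatorname{Sep}(C')$, then $\kappa(C')\ge2$. If not, then $\phi(C',0)\ne0$. By (3) and Lemma 2.2(c), $C'$ then has a pencil of type $xy$ or $xz$ near some $L+q$. This pencil lies in a further pure component, so again $\kappa(C')\ge2$. ∎

### 3.5. Constructions for $(g,r)=(6,3)$

Quintics with two nested ovals realize their row of the table. We have already realized $\langle x^2\rangle$. The curves with this semigroup form a proper open subset of the connected set of ordinary curves in $\mathcal T$. At a boundary point we have $R\subset\{x^2\}$, so $S=\{x\}\cup\langle x^2\rangle$ by §3.4.

Below, $B$ is any prescribed one of $\varnothing,\{yz\},\langle yz\rangle$.

**Proposition 3.5.** *The sets $\{x\}\cup\langle x^2,xyz\rangle\cup B$, $\ \langle x^2,xy\rangle\cup B$ and $\{x\}\cup\langle x^2,xy\rangle\cup B$ are realized.*

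*Proof.* Take the curve of Example 2.8 with $g=6$. Its involution $\sigma$ acts on a neighbourhood of it in $\mathcal T$. It exchanges $y$ and $z$, and preserves $\mathcal H$ and its two sides. Choose coordinates in which $\sigma$ is linear and $\mathcal H$ is the zero set of an invariant coordinate $\mu$. The fixed subspace consists of curves as in Proposition 3.3, and it meets $\mathcal H$ and both sides. So it contains a curve $C$ with $S_1=B$, which realizes the first set.

We now stay near $C$ in the hyperplane $\mu=\mu(C)$. There $S_1=B$, and $x^2$ is regular.

For each pencil of type $x$ on $C$ we have $\phi(C,\cdot)\equiv0$. The differential $s^2e\,df$ is anti-invariant and does not vanish at a fixed point $q\in c_2$. The tangent vector given by the functional $\psi\mapsto(\psi-\sigma^*\psi)(q)$ is anti-invariant, so it is tangent to our hyperplane. By Lemma 2.2(d) and compactness of the circle of pencils, a small move along this vector gives a curve $C'$ without pencils of type $x$.

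By Lemma 2.2(c), $xy$ or $xz$ is regular on every ordinary curve near $C$. So by Proposition 3.4 we may assume that $\operatorname{Sep}(C')=\langle x^2,xy\rangle\cup B$.

Join $C'$ to $\sigma C'$ by a path of ordinary curves near $C$ in the hyperplane. This is possible because the hyperplane has dimension 14, while nearby nonordinary curves are bielliptic and have 10 moduli. The semigroup is constant along the path as long as it does not contain $x$, but it differs at the two ends. At the first point where $x$ appears, $xz$ is not regular, so $xy$ is. There $S=\{x\}\cup\langle x^2,xy\rangle\cup B$. ∎

**Proposition 3.6.** *All the remaining sets of Table 1 are realized.*

*Proof.* *Trigonal curves.* Consider the curves $C_\tau\subset\mathbb P^1\times\mathbb P^1$ given by
$$\sum_{k=1}^3\frac{F_k(X)}{Y-k}=G(X),\qquad F_k=(X-\alpha_k)^2(X-\beta_k)^2+\tau_k.\tag4$$
Here $\alpha_k<0<\beta_k$ are six distinct numbers, $G$ is a general real quartic near $\lambda X$ with $\lambda\gg0$, and $\tau$ is small. For $\tau=0$, every real vertical line meets the curve in three distinct real points, and the curve is smooth by Bertini's theorem. So $C_\tau$ has genus 6, and $f=X$ is a pencil of type $1$.

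For $\tau=0$, the lines $Y=k$ cut the real torus into three bands, each containing one component. Let $c_k$ be the component whose band is not adjacent to $Y=k$. The curve touches $Y=k$ at the zeros of $F_k$: from above at a positive zero, and from below at a negative one.

By adjunction, $O$ is the space of linear polynomials in $Y$, so the ray of $\varepsilon(q)$ is a continuous lift of $Y(q)$. The derivative of a cubic has alternating signs at its three roots. Hence, for a suitable sign, $e_k=\pm(Y-k)$ is negative on $c_k$ and nonnegative on the other components $c_i,c_j$. The rays at the two points of tangency with $Y=k$ are opposite, as the signs of $e_i$ show.

If $\tau_k>0$, then $e_k>0$ on $c_i\cup c_j$, and $S_k=\{1\}$. If $\tau_k<0$, then $A_i$ and $-A_j$ overlap, and $x_ix_j$ is regular. This realizes the four sets of Proposition 3.1.

*Nearby curves.* By Lemma 2.2(d), we can include $C_\tau$ in a smooth family $C_{\tau,t}$, $t\in O^*$, with $\phi=-t+o(t)$. Up to a positive factor this holds for every choice of $P$, since $s^2df$ is the Wronskian of the pencil. For small $t\ne0$ these curves are ordinary. Put $t=\rho\theta$ with $\theta$ a unit vector and $\rho>0$. Equation (2) becomes
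$$\sum b_j\varepsilon_j=\rho\theta+o(\rho).\tag5$$
So the following hold for small $\rho$, locally uniformly in $(\tau,\theta)$.

(i) If $\theta$ is the ray of a point of $c_1$ which is not critical for $Y$, then $x$ is regular.

(ii) Suppose that $f$ is the only pencil on $C_\tau$ whose type divides $m$. If some $e$ is negative at $\theta$ and positive on each $c_i$ with $x_i\mid m$, then $m\notin S$.

Fix a small $\tau_3<0$, so that $xy$ is regular on all the curves below. Let $\theta_0$ be the ray of the point where $c_1$ touches $Y=2$ when $\tau_1=\tau_2=0$. Then $e_2(\theta_0)=0$ and $e_1(\theta_0)<0$. Take a short arc $[\theta_-,\theta_+]$ around $\theta_0$, with $e_2(\theta_-)>0>e_2(\theta_+)$. Consider the cube of curves
$$\theta\in[\theta_-,\theta_+],\qquad|\tau_1|\le\eta,\qquad|\tau_2|\le\eta,$$
where first $\eta$ and then $\rho$ are chosen small.

Apply (i), and apply (ii) with $e_1$, $e_2$, $e_1-\delta e_2$, $e_1-\delta e_3$ and $e_2-\delta e_1$, for a small $\delta>0$ chosen before $\eta$. We obtain:

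- $S$ contains no power of $y$ or $z$ anywhere in the cube;
- $S_1=\langle yz\rangle$ for $\tau_1=-\eta$, and $S_1=\varnothing$ for $\tau_1=\eta$;
- $x$ is regular for $\theta=\theta_-$, and $x,x^2\notin S$ for $\theta=\theta_+$;
- $xz$ is regular for $\tau_2=-\eta$, and $xz\notin S$ for $(\theta,\tau_2)=(\theta_+,\eta)$.

The conditions $S_1=\varnothing$ and $S_1=\langle yz\rangle$ are open. So the closed set where $S_1=\{yz\}$ separates the faces $\tau_1=\pm\eta$. Let $\Gamma$ be this set or one of these two faces, so that $S_1=B$ on $\Gamma$.

We use a standard consequence of Brouwer's theorem (see [7, Ch. IV, §1]). If $n-1$ closed sets separate $n-1$ different pairs of opposite faces of an $n$-cube, then their intersection contains a continuum joining the remaining two faces.

In the face $\theta=\theta_+$, a continuum in $\Gamma$ joins the edges $\tau_2=\pm\eta$. Along it, $S_2$ passes from $\langle xz\rangle$ to $\varnothing$, and hence through $\{xz\}$. This gives all the sets $\langle xy\rangle\cup[xz]\cup B$.

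In the face $\tau_2=-\eta$, a continuum in $\Gamma$ joins the edges $\theta=\theta_\pm$. It starts with $\langle x\rangle\cup B$. The conditions "$x^2$ is regular" and "$x\notin S$" are open, hold at its two ends respectively, and exclude each other by Proposition 3.4(b). Where neither holds, $S=\{x\}\cup\langle xy,xz\rangle\cup B$.

*The last two families.* Repeat the construction with $0<\alpha_2<\beta_2$ and
$$F_2=(X-\alpha_2)^2(X-\beta_2)^2+\tau_2(2X-\alpha_2-\beta_2).$$
Now $Y(c_1)\cap Y(c_3)=\varnothing$. The only critical points of $Y|_{c_1}$ with rays in $[\theta_-,\theta_+]$ are two nondegenerate minima $q,q'$. The point $q$ is the lower one for $\tau_2>0$, and $q'$ is the lower one for $\tau_2<0$. The first three items above remain true. In addition, $S_2=\varnothing$ on the face $\theta=\theta_+$, by (ii) with $e_2-\delta e_1$.

Hence the closed set $\Gamma'$, where $S_2$ is nonempty but has no regular element, separates the faces $\theta=\theta_\pm$. A curve in $\Gamma'$ has exactly one pencil $h$ with $d_2=1$. Indeed, either it has an isolated pencil of type $x^2$ or $xz$ with respect to $c_2$, or it has a pencil of type $x$. In the latter case, $e$ does not change sign on $c_1\cup c_3$ by Lemma 2.2(c), and Lemma 2.3 applies.

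As $\rho\to0$, any limit of these pencils has the form $f+D$, with $K-2L-2D$ effective. So $2D$ lies in a fibre of $Y$. This excludes the type $xz$. By (5), $\theta$ is the ray of the points of $D$. For the type $x^2$ we get $D=q+q'$ and $\tau_2=0$. For the type $x$ we get $D=q$ or $D=q'$, and by (i) this point is not higher than the other minimum.

Take $\rho$ small, and take a continuum in $\Gamma\cap\Gamma'$ joining the faces $\tau_2=\pm\eta$. At its ends $h$ has type $x$, so $S=\{x\}\cup\langle xy\rangle\cup B$. The class of $h$ is near $L+q$ at one end and near $L+q'$ at the other.

If $h$ had type $x$ throughout, its class would vary continuously, by uniqueness, while staying near one of these two distinct classes. This is impossible. So somewhere $h$ has type $x^2$, and there $S=\{x^2\}\cup\langle xy\rangle\cup B$. ∎

This completes the proof of Theorem 1.

## 4. Curves of arbitrary genus

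*Proof of Theorem 2.* Part (a) follows from Lemmas 2.2(a) and 2.7(b).

A pencil of degree $g-1$ is regular exactly when $2L\ne K$. Under the assumptions of (b), Mumford's theorem gives $\dim W^1_k\le k-4$ for $k\le g-2$. So (b) follows from Lemmas 2.2(a) and 2.7(c).

A minimal element of degree at least $g$ would satisfy the last hypothesis of Lemma 2.7(c) vacuously, and so would not be minimal. This proves the bound in (c).

For sharpness, put $g_0=g-r+2$, which is odd and at least 5. Example 2.8 and Lemma 2.4(b) give a curve of genus $g_0$ with two components on which $(1,g_0-2)$ is regular and minimal. Apply Lemma 2.6 to it $r-2$ times. We obtain a curve of genus $g$ with $r$ components on which $(1,g_0-2,1,\dots,1)$ is a minimal element. Its degree is $g-1$. ∎

**Remark.** Magin [10] bounded by $4g-3$ the degree of a type which is minimal among the types of nonspecial separating divisors, and asked for the optimal bound. By Lemma 2.7(a), this degree is always $g+1$.
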